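\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\def\newblock{\ }
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\icx}{\leq_{\mathrm{icx}}}
\newcommand{\lb}{\bar\lambda}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Queueing networks in a random environment]{Exponential queueing networks in a random environment: product form bounds and Ross's conjectures}
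\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider open Jackson networks with arbitrary routing and increasing concave service rates, whose arrival rates are driven by a stationary random environment. In general such networks have no product form. We prove that the expected congestion at any time is a convex functional of the whole path of the arrival rates, by writing its second variation as a sum of squares.

This carries two conjectures of Ross (1978) from the single queue to networks with feedback and overtaking. For every stationary environment the population lies, in increasing convex order, between that of the product form network with averaged rates and an explicit mixture of product forms. For monotone Markov environments it decreases as the environment is accelerated. For the latter environments we also prove both conjectures for multi-server queues with general service times. In particular, the mean queue length of the $M/GI/m$-queue is convex in the arrival rate.
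\end{abstract}

\maketitle

\section{Introduction and literature review}\label{sect:intro}
Jackson's product form is the standard tool for evaluating networks of queues. It requires constant arrival rates, whereas real demand follows seasons and market conditions. Once such an environment enters the model, the stationary distribution is almost never available. The usual remedy is to insert the average rates into Jackson's formula. This article determines the direction of the resulting error.

\subsection{Problem setting}
\cite{otten:20} study an exponential queue coupled to a random environment. They characterize the \emph{separable} systems, whose steady state has product form, and propose to bound the other systems by separable ones obtained by altering the environment. They pursue this for a production-inventory model. We look for such bounds for a whole class of networks and environments.

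\begin{example}[Production system with rework]\label{ex:rework}
Orders are processed at node $1$ and inspected at node $2$. With probability $q$ an inspected order returns to node $1$; otherwise it leaves. Service times are exponential. Demand is Poisson with rate $a_1$ in a low season and $a_2>a_1$ in a high season, and the seasons alternate as a Markov process.

Two explicitly solvable systems are at hand. If the seasons alternate infinitely fast, we obtain a Jackson network with the average demand. If they never change, we obtain a mixture of two Jackson networks. Does the true system lie between them, and does it move monotonically from one to the other?
\end{example}

For a single server these questions go back to \cite{ross:78}, who conjectured:
\begin{enumerate}
\item[\textbf{(R1)}] Among Poisson inputs with a stationary random intensity of given mean, the constant intensity causes the least congestion.
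\item[\textbf{(R2)}] Congestion decreases when the intensity process runs faster.
\end{enumerate}

\subsection{Literature review}
\subsubsection{Queues in a random environment.}
Separable networks in a random environment are constructed by \cite{zhu:94}, \cite{economou:05} and \cite{krenzler:16}. They need arrival rates, service rates and routing to react to the environment in a coordinated way. Bounds by product form modifications are surveyed by \cite{dijk:98}.

For the single server queue \cite{rolski:81} proved (R1), and \cite{rolski:86} obtained the upper bound by a frozen environment. Statement (R2) needs a condition on the environment, see \cite{heyman:82} and \cite{shmalo:26}. Under stochastic monotonicity assumptions it was proved by \cite{bauerle:98} for one server and by \cite{miyoshi:04} also for infinitely many servers. \cite{leskela:22} reviews the problem. The main tool of this literature is directional convexity \citep{meester:93}.

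The work closest to ours is that of \cite{chang:91}. They compare the populations of exponential queues \emph{in series} with increasing concave service rates, for doubly stochastic inputs of a special form. Arguments by Jensen's inequality also cover systems whose departure epochs are maxima of sums of the input variables, such as single servers in series \citep{baccelli:92}. We know of no earlier proof of (R1) or (R2) for general routing.

The obstacle is overtaking. If two customers can reach an idle exponential server of rate $\mu$ in either order, at times $s$ and $t$, their expected total waiting time is $\mu^{-1}e^{-\mu|t-s|}$. This is not a convex function of $(s,t)$. It is, however, a positive definite kernel, and this is the property which we extend to networks.

\subsubsection{Related methods.}
Commutation relations between generators and differences are developed for birth-death processes by \cite{chafai:13} and, to second order, by \cite{cloez:19}. That earlier service never postpones departures from a Jackson-type network is classical \citep{baccelli:94}; Lemma~\ref{lem:signs}\textbf{(b)} is an analytic form of this fact. \cite{dughmi:11} used semidefinite discrete Hessians to show that matroid rank functions become concave under Poisson sampling. The reassignment of service times in Section~\ref{sect:GI} is in the spirit of \cite{weber:80}, who proved convexity of the mean delay in the number of servers.

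\subsection{Research plan}
We do not try to solve balance equations. We fix the path of the environment and study the expected congestion at a finite time as a functional of the arrival rates. Convexity properties of this functional give comparisons at every finite time, which then pass to the steady state.

\subsection{Main results and techniques}
\begin{enumerate}
\item[\textbf{(i)}] In every Jackson network with increasing concave service rates, the expected congestion is convex and directionally convex in the path of the arrival rates (Theorem~\ref{thm:convex}). The technique is an exact formula for the second variation.
\item[\textbf{(ii)}] For these networks we obtain (R1) and two-sided product form bounds for every stationary environment, and (R2) for monotone Markov environments (Theorem~\ref{thm:main}). We derive versions for unreliable servers and for interactive environments.
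\item[\textbf{(iii)}] For monotone Markov environments we prove (R1) and (R2) for queues with any number of servers and any service time distribution (Theorem~\ref{thm:GI}). The technique is a coupling which follows one server until it first idles.
\end{enumerate}

\subsubsection{Structure of the article.}
Section~\ref{sect:model} defines the network. Section~\ref{sect:convex} proves \textbf{(i)}. Sections~\ref{sect:bounds} and~\ref{sect:servers} contain \textbf{(ii)}, and Section~\ref{sect:GI} contains \textbf{(iii)}. Strictness of the lower bound is proved in the Appendix.

\subsubsection{Notations, definitions and conventions.}
\begin{itemize}
\item ``Increasing'' is meant in the weak sense. Inequalities between vectors or matrices hold entrywise.
\item $e_1,\dots,e_J$ are the unit vectors, $e_0:=0$, and $|x|:=x_1+\dots+x_J$ for $x\in\N_0^J$.
\item $\Delta\varphi(n):=\varphi(n+1)-\varphi(n)$ and $\nabla_if(x):=f(x+e_i)-f(x)$. The gradient $\nabla f$ is a column, $\nabla^2f:=(\nabla_i\nabla_jf)_{i,j}$, and vectors of rates are rows.
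\item For random variables in $\N_0\cup\{\infty\}$, $N\icx N'$ means $\E\varphi(N)\le\E\varphi(N')$ for all increasing convex $\varphi$, where $\varphi(\infty):=\lim_n\varphi(n)$. By monotone convergence it suffices to check Lipschitz $\varphi$.
\item $F$ is \emph{supermodular} if $F(z\vee z')+F(z\wedge z')\ge F(z)+F(z')$.
\item $\mathcal A_T$ is the set of integrable $\lambda:[0,T]\to[0,\infty)^J$, with the $L^1$-distance. A functional $\Phi$ on $\mathcal A_T$ is \emph{directionally convex} if
\[
\Phi(\lambda+h+h')-\Phi(\lambda+h)-\Phi(\lambda+h')+\Phi(\lambda)\ge0,\qquad\lambda,h,h'\in\mathcal A_T.
\]
\end{itemize}
We need Lorentz's inequality, see \cite{tchen:80} or \cite[Section 3.9]{muller:02}.

\begin{proposition}\label{prop:Lorentz}
Let $F$ be supermodular and Lipschitz on a product of closed subsets of $\R$. Let $(Z_1,\dots,Z_n)$ be an integrable random vector in this set, with marginal distribution functions $G_k$, and let $U$ be uniform on $(0,1)$. Then
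\[
\E F(Z_1,\dots,Z_n)\le\E F\big(G_1^{-1}(U),\dots,G_n^{-1}(U)\big).
\]
\end{proposition}

\section{The model: Network in a random environment}\label{sect:model}
The network has nodes $1,\dots,J$. A customer served at node $i$ moves to node $j$ with probability $p_{ij}$ and leaves with probability $p_{i0}:=1-\sum_{j\ge1}p_{ij}$. The matrix $P:=(p_{ij})_{i,j\ge1}$ has spectral radius less than one. We set $D:=I-P$, so that $D^{-1}\ge0$. With $n$ customers present, node $i$ serves at rate $\mu_i(n)$.

\begin{assumption}\label{ass:concave}
Each $\mu_i$ is increasing and concave, with $\mu_i(0)=0<\mu_i(1)$.
\end{assumption}

This covers nodes with one, several or infinitely many exponential servers. We also allow a bounded measurable speed $\sigma_i(t)\ge0$ at node $i$. Unless speeds are mentioned, $\sigma_i\equiv1$. For external arrival rates $\lambda(t)=(\lambda_1(t),\dots,\lambda_J(t))$, the queue length process $X$ on $\N_0^J$ has the generator
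\begin{equation}\label{eq:generator}
L_tf(x):=\sum_{j=1}^J\lambda_j(t)\nabla_jf(x)+\sum_{i=1}^J\sigma_i(t)\mu_i(x_i)\sum_{j=0}^Jp_{ij}\big[f(x-e_i+e_j)-f(x)\big].
\end{equation}

An \emph{environment} is a stationary measurable process $\Lambda=(\Lambda(t):t\in\R)$ in $[0,\infty)^J$ with finite mean $\lb:=\E\Lambda(0)$. It need not be Markov, and periodic rates with a uniform phase are included. Given $\Lambda$, the network evolves by \eqref{eq:generator} with $\lambda=\Lambda$. We use two modifications of the environment.
\begin{itemize}
\item The \emph{accelerated} environment is $\Lambda^{c}(t):=\Lambda(ct)$, for $c>0$.
\item The \emph{frozen} environment is the time-independent vector $\Lambda^+:=(G_j^{-1}(U))_j$, where $G_j$ is the distribution function of $\Lambda_j(0)$ and $U$ is uniform on $(0,1)$.
\end{itemize}
If all $\Lambda_j(0)$ are increasing functions of one real variable, for instance if there is a single input stream, then $\Lambda^+$ is distributed as $\Lambda(0)$.

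\begin{definition}
$\Lambda$ is a \emph{monotone Markov environment} if $\Lambda(t)=a(Y(t))$, where $a:\{1,\dots,d\}\to[0,\infty)^J$ is increasing, $Y$ is a stationary irreducible Markov process, and both $Y$ and its time reversal are stochastically monotone.
\end{definition}

Every finite birth-death process $Y$ qualifies, in particular every two-state process.

Start the network empty at time $0$. We show in Section~\ref{sect:bounds} that $|X(T)|$ increases stochastically in $T$. Its limit in distribution, in $\N_0\cup\{\infty\}$, is the \emph{steady state population} $N(\Lambda)$.

For a constant vector $a$ put $\nu:=aD^{-1}$, and call $a$ \emph{stable} if $\nu_i<\sup_n\mu_i(n)$ for all $i$. By \cite{jackson:63}, $N(a)$ is then distributed as $|x|$ under
\begin{equation}\label{eq:PF}
\pi_a(x):=\prod_{i=1}^JC_i^{-1}\prod_{k=1}^{x_i}\frac{\nu_i}{\mu_i(k)},
\end{equation}
with normalization constants $C_i$. Otherwise $N(a)=\infty$. So the law of $N(\lb)$ is explicit, and the law of $N(\Lambda^+)$ is an explicit mixture.

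\section{Convexity in the arrival rates}\label{sect:convex}
In this section the horizon $T$, the initial state and the speeds are fixed and deterministic. For a cost function $f:\N_0^J\to\R$ with bounded gradient we study
\[
\Phi(\lambda):=\E^\lambda f(X(T)),\qquad\lambda\in\mathcal A_T.
\]

\begin{definition}
A function $f$ with bounded gradient is \emph{admissible} if, for every $x$, $D\nabla f(x)\ge0$ and the matrix $\nabla^2f(x)$ is positive semidefinite with non-negative entries.
\end{definition}

Note that $(D\nabla f)_i(x)=f(x+e_i)-\sum_{j\ge0}p_{ij}f(x+e_j)$. So the first condition says that a service completion does not raise the expected cost. It implies $\nabla f\ge0$.

\begin{example}\label{ex:costs}
If $\varphi$ is increasing, convex and Lipschitz, then $f(x):=\varphi(|x|)$ is admissible. Indeed $(D\nabla f)_i=p_{i0}\Delta\varphi(|x|)$, and all entries of $\nabla^2f$ equal $\Delta^2\varphi(|x|)$. The function $f(x):=(xD^{-1})_k$, the expected number of services which node $k$ still owes to the customers present, is admissible too.
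\end{example}

Conditioning on the arrivals gives
\begin{equation}\label{eq:series}
\Phi(\lambda)=e^{-\|\lambda\|_1}\sum_{n\ge0}\frac1{n!}\sum_{j_1,\dots,j_n}\int_{[0,T]^n}F_n(\mathbf t,\mathbf j)\prod_{k=1}^n\lambda_{j_k}(t_k)\,d\mathbf t,
\end{equation}
where $F_n$ does not depend on $\lambda$ and $|F_n|\le C(1+n)$. Hence $\Phi$ is continuous on $\mathcal A_T$, and it is smooth along finite-dimensional affine families in $\mathcal A_T$. It therefore suffices to work with bounded $\lambda$.

For bounded $\lambda$ put $u_t(x):=\E^\lambda[f(X(T))\mid X(t)=x]$. Then $u_T=f$, and $u_t(x)$ is absolutely continuous in $t$ with $(\partial_t+L_t)u_t=0$ almost everywhere. The population is at most its initial value plus a Poisson variable, and the jump rates are $O(1+|x|)$. So Dynkin's formula applies to all functions of polynomial growth used below.

Three lemmas prepare the main theorem. Define
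\[
V_t(x):=\diag\big(\sigma_i(t)\Delta\mu_i(x_i)\big),\qquad\kappa_{t,i}(x):=-\sigma_i(t)\Delta^2\mu_i(x_i).
\]
By Assumption~\ref{ass:concave} both are non-negative and bounded. The operator $L_t$ acts entrywise on vectors and matrices.

\begin{lemma}\label{lem:commute}
For every function $u$ on $\N_0^J$,
\begin{align}
\nabla L_tu&=L_t\nabla u-V_tD\nabla u,\label{eq:comm1}\\
\nabla^2L_tu&=L_t\nabla^2u-V_tD\,\nabla^2u-\nabla^2u\,D^\top V_t+W,\label{eq:comm2}
\end{align}
where $W(x):=\diag\big(\kappa_{t,i}(x)\,(D\nabla u)_i(x+e_i)\big)$.
\end{lemma}
\begin{proof}
The expressions $(L_tu)(x+e_k)$ and $L_t[u(\cdot+e_k)](x)$ differ only in the service rate of node $k$. Their difference is
\[
\sigma_k(t)\Delta\mu_k(x_k)\sum_{j=0}^Jp_{kj}\big[u(x+e_j)-u(x+e_k)\big]=-(V_tD\nabla u)_k(x),
\]
which is \eqref{eq:comm1}. Now apply $\nabla_l$ to the $k$-th entry of \eqref{eq:comm1}. By \eqref{eq:comm1} for the function $\nabla_ku$, the first term becomes $L_t\nabla_l\nabla_ku-(V_tD\nabla^2u)_{lk}$. By the rule $\nabla_l(ab)(x)=a(x)\nabla_lb(x)+b(x+e_l)\nabla_la(x)$, the second term becomes
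\[
-(V_tD\nabla^2u)_{kl}(x)+1_{\{k=l\}}\kappa_{t,k}(x)(D\nabla u)_k(x+e_k).
\]
Since $\nabla^2u$ is symmetric, this is \eqref{eq:comm2}.
\end{proof}

Write $g_t:=D\nabla u_t$, $H_t:=\nabla^2u_t$ and $W_t(x):=\diag\big(\kappa_{t,i}(x)g_{t,i}(x+e_i)\big)$. The backward equation and Lemma~\ref{lem:commute} give
\begin{align}
(\partial_t+L_t)\nabla u_t&=V_tD\nabla u_t,\label{eq:grad}\\
(\partial_t+L_t)g_t&=DV_tg_t,\label{eq:g}\\
(\partial_t+L_t)H_t&=V_tDH_t+H_tD^\top V_t-W_t.\label{eq:H}
\end{align}

\begin{lemma}\label{lem:signs}
\begin{enumerate}
\item[\textbf{(a)}] $\sup_{x,i}|\nabla_iu_t(x)|\le\sup_{x,i}|\nabla_if(x)|$. If $\nabla f\ge0$, then $\nabla u_t\ge0$.
\item[\textbf{(b)}] If $D\nabla f\ge0$, then $g_t\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along the path of $X$ define matrices for $s\ge t$ by $M(t,t)=\widetilde M(t,t)=I$ and
\[
\partial_sM(t,s)=-M(t,s)V_s(X(s))D,\qquad\partial_s\widetilde M(t,s)=-\widetilde M(t,s)DV_s(X(s)).
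\]
The matrices $-V_sD$ and $-DV_s$ are bounded and have non-negative off-diagonal entries. So $M$ and $\widetilde M$ are bounded and non-negative. The row sums of $-V_sD$ are non-positive, so $M$ is substochastic. By \eqref{eq:grad} and \eqref{eq:g}, the processes $M(t,s)\nabla u_s(X(s))$ and $\widetilde M(t,s)g_s(X(s))$ are martingales in $s$. Therefore
\begin{align}
\nabla u_t(x)&=\E^\lambda\big[M(t,T)\nabla f(X(T))\mid X(t)=x\big],\nonumber\\
g_t(x)&=\E^\lambda\big[\widetilde M(t,T)D\nabla f(X(T))\mid X(t)=x\big].\label{eq:grep}
\end{align}
Both claims follow.
\end{proof}

For a bounded $h:[0,T]\to\R^J$ of arbitrary sign, let the row vector $\zeta=\zeta^h$ solve
\begin{equation}\label{eq:zeta}
\zeta'(t)=h(t)-\zeta(t)V_t(X(t))D,\qquad\zeta(0)=0.
\end{equation}
Explicitly, $\zeta(t)=\int_0^th(s)M(s,t)\,ds$. So $\zeta$ is bounded, adapted and linear in $h$, and $\zeta\ge0$ if $h\ge0$.

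\begin{lemma}\label{lem:expand}
Let $\lambda\geq 0$ and $h$ be bounded, with $\lambda+\varepsilon h\ge0$. Then
\begin{align}
\Phi(\lambda+\varepsilon h)-\Phi(\lambda)&=\varepsilon\int_0^T\E^{\lambda+\varepsilon h}\big[h(t)\nabla u_t(X(t))\big]dt\label{eq:Duhamel}\\
&=\varepsilon\int_0^T\E^{\lambda}\big[h(t)\nabla u_t(X(t))\big]dt\nonumber\\
&\quad+\varepsilon^2\int_0^T\E^\lambda\big[\zeta(t)H_t(X(t))h(t)^\top\big]dt+O(|\varepsilon|^3).\label{eq:expand}
\end{align}
In particular, $\Phi$ is Lipschitz on $\mathcal A_T$, and it is increasing if $f$ is.
\end{lemma}
\begin{proof}
Under the rates $\lambda+\varepsilon h$ the process $u_t(X(t))$ has drift $\varepsilon h(t)\nabla u_t(X(t))$. This gives \eqref{eq:Duhamel}, and with Lemma~\ref{lem:signs}\textbf{(a)} the last assertion.

Under the rates $\lambda$ the process $\zeta(t)\nabla u_t(X(t))$ has drift $h(t)\nabla u_t(X(t))$, by \eqref{eq:grad} and \eqref{eq:zeta}. Thus
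\begin{equation}\label{eq:first}
\int_0^T\E^\lambda\big[h(t)\nabla u_t(X(t))\big]dt=\E^\lambda\big[\zeta(T)\nabla f(X(T))\big].
\end{equation}
The two arrival processes can be coupled to agree with probability $1-O(|\varepsilon|)$. Apply \eqref{eq:Duhamel} and \eqref{eq:first} with a horizon $t\le T$ and a bounded cost function $F$. This yields, uniformly in $t$,
\[
\E^{\lambda+\varepsilon h}F(X(t))=\E^\lambda F(X(t))+\varepsilon\,\E^\lambda\big[\zeta(t)\nabla F(X(t))\big]+O\big(\varepsilon^2\sup|F|\big).
\]
Take $F:=h(t)\nabla u_t$. It is bounded by Lemma~\ref{lem:signs}\textbf{(a)}, and $\nabla F=H_th(t)^\top$. Inserting the result into \eqref{eq:Duhamel} gives \eqref{eq:expand}.
\end{proof}

\begin{theorem}\label{thm:convex}
Let $\lambda$ and $h$ be bounded, with $\lambda+\varepsilon h\ge0$ for all small $|\varepsilon|$. Then
\begin{equation}\label{eq:SOS}
\begin{split}
\frac{d^2}{d\varepsilon^2}\Phi(\lambda+\varepsilon h)\Big|_{\varepsilon=0}
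&=\E^\lambda\big[\zeta(T)\nabla^2f(X(T))\zeta(T)^\top\big]\\
&\quad+\E^\lambda\int_0^T\sum_{i=1}^J\kappa_{t,i}(X(t))\,g_{t,i}(X(t)+e_i)\,\zeta_i(t)^2\,dt.
\end{split}
\end{equation}
If $f$ is admissible, then $\Phi$ is convex and directionally convex on $\mathcal A_T$.
\end{theorem}
\begin{proof}
By \eqref{eq:expand} the left-hand side of \eqref{eq:SOS} equals $2\,\E^\lambda\int_0^T\zeta H_th^\top dt$. By \eqref{eq:H} and \eqref{eq:zeta}, the process $\zeta(t)H_t(X(t))\zeta(t)^\top$ has drift
\[
2(h-\zeta V_tD)H_t\zeta^\top+\zeta\big(V_tDH_t+H_tD^\top V_t-W_t\big)\zeta^\top=2\zeta H_th^\top-\zeta W_t\zeta^\top.
\]
It starts at $0$, and $H_T=\nabla^2f$. Dynkin's formula gives \eqref{eq:SOS}.

Let $f$ be admissible. The first term in \eqref{eq:SOS} is non-negative because $\nabla^2f$ is positive semidefinite. The second is non-negative by Assumption~\ref{ass:concave} and Lemma~\ref{lem:signs}\textbf{(b)}. So $\Phi$ is convex on every segment with bounded end points.

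Next let $\lambda,h,h'\ge0$ be bounded and $\varepsilon,\varepsilon'>0$. By polarization, $\partial_\varepsilon\partial_{\varepsilon'}\Phi(\lambda+\varepsilon h+\varepsilon'h')$ is the right-hand side of \eqref{eq:SOS} at the point $\lambda+\varepsilon h+\varepsilon'h'$, with one factor $\zeta^h$ and one factor $\zeta^{h'}$. All factors have non-negative entries. Integrating over $(\varepsilon,\varepsilon')\in(0,1)^2$ gives directional convexity. Both properties extend to $\mathcal A_T$ by continuity.
\end{proof}

\begin{remark}
Add a customer of lowest priority at node $j$ at time $s$. Given the path of the other customers, $M(s,t)_{ji}$ is the probability that it is at node $i$ at time $t$. Two added customers interact only when they meet. At node $i$ they then lose the service rate $\kappa_{t,i}$, and each lost service costs $g_{t,i}$. This explains the square in \eqref{eq:SOS}, and why the order of the two customers plays no role.
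\end{remark}

The first variation gives a complementary estimate.

\begin{proposition}\label{prop:fluid}
For $f(x)=|x|$ and $\lambda,\lambda'\in\mathcal A_T$,
\[
\Phi(\lambda)-\Phi(\lambda')\le\sum_{j=1}^J\sup_{0\le s\le T}\int_s^T\big(\lambda_j(t)-\lambda_j'(t)\big)dt.
\]
\end{proposition}
\begin{proof}
We may assume that $\lambda$ and $\lambda'$ are bounded. Put $h:=\lambda-\lambda'$. By \eqref{eq:expand}, at any point of the segment from $\lambda'$ to $\lambda$ the derivative of $\Phi$ in direction $h$ is $\sum_j\int_0^Th_j\psi_j\,dt$, where $\psi_j(t):=\E\nabla_ju_t(X(t))$. By Lemma~\ref{lem:signs} and \eqref{eq:grad}, $0\le\psi_j\le1$ and $\psi_j'(t)=\E(V_tg_t)_j(X(t))\ge0$. Hence $\psi_j$ is a mixture of indicators of intervals $[s,T]$, and $\int_0^Th_j\psi_j\,dt\le\sup_s\int_s^Th_j\,dt$. Integrate along the segment.
\end{proof}

\section{Bounding performance of non-separable networks}\label{sect:bounds}
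We now average over the environment. The next lemma collects standard arguments. Part \textbf{(b)} follows \cite{rolski:86}, and part \textbf{(c)} follows \cite{bauerle:98} and \cite{hu:00}.

\begin{lemma}\label{lem:compare}
Let $\Phi$ be any Lipschitz functional on $\mathcal A_T$, and let $\Lambda$ be an environment.
\begin{enumerate}
\item[\textbf{(a)}] If $\Phi$ is convex, then $\Phi(\lb)\le\E\Phi(\Lambda)$.
\item[\textbf{(b)}] If $\Phi$ is directionally convex, then $\E\Phi(\Lambda)\le\E\Phi(\Lambda^+)$.
\item[\textbf{(c)}] If $\Phi$ is directionally convex and $\Lambda$ is a monotone Markov environment, then $\E\Phi(\Lambda^c)$ is decreasing in $c$. For $J=1$ it is at least $\Phi(\lb)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By stationarity and continuity of translations in $L^1$,
\[
\E|\Lambda_j(s)-\Lambda_j(0)|=\E\int_0^1|\Lambda_j(t+s)-\Lambda_j(t)|\,dt\longrightarrow0\qquad(s\to0).
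\]
So we may replace $\Lambda$ by the step function with values $\Lambda(t_1),\dots,\Lambda(t_n)$ on a grid, and let the mesh tend to zero afterwards. Let $\Phi_n$ be the restriction of $\Phi$ to these step functions. Part \textbf{(a)} is Jensen's inequality for $\Phi_n$. If $\Phi$ is directionally convex, then $\Phi_n$ is supermodular and convex in each scalar variable. So \textbf{(b)} follows from Proposition~\ref{prop:Lorentz}.

For \textbf{(c)}, the function $F(y_1,\dots,y_n):=\Phi_n(a(y_1),\dots,a(y_n))$ is supermodular. We show that $\E F(Y(t_1),\dots,Y(t_n))$ decreases when one gap $t_{r+1}-t_r$ is enlarged by $\delta$ and the others are kept.

Sample $y_1,\dots,y_r$ from the reversed process started in $k$ at time $t_r$. Independently sample $y_{r+1},\dots,y_n$ from the forward process started in $\ell$ at time $t_r$. Let $\Gamma(k,\ell)$ be the resulting expectation of $F$. By stochastic monotonicity the two blocks can be realized as increasing functions of $k$ and of $\ell$, respectively. Hence $\Gamma$ is supermodular. By the Markov property, the expectation is $\E\Gamma(Y(0),Y(0))$ before the enlargement and $\E\Gamma(Y(0),Y(\delta))$ after it. The second is at most the first by Proposition~\ref{prop:Lorentz}.

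Increasing $c$ enlarges all gaps, which proves monotonicity. As $c\to\infty$ the $n$ samples become independent. For $J=1$, Jensen's inequality in one variable at a time then gives the lower bound.
\end{proof}

From now on the network starts empty. By Lemma~\ref{lem:expand}, switching off the arrivals during $[0,s]$ makes $|X(T+s)|$ stochastically smaller. By stationarity the result is distributed as $|X(T)|$. Thus $N(\Lambda)$ is well defined, and
\begin{equation}\label{eq:limit}
\E\varphi(|X(T)|)\uparrow\E\varphi(N(\Lambda))\qquad(T\to\infty)
\end{equation}
for all increasing $\varphi$. The same holds with random speeds which are jointly stationary with $\Lambda$. No stability assumption is needed.

\begin{theorem}\label{thm:main}
Consider a network with arbitrary routing which satisfies Assumption~\ref{ass:concave}, and any environment $\Lambda$.
\begin{enumerate}
\item[\textbf{(a)}] The population is bounded by the two separable systems:
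\[
N(\lb)\icx N(\Lambda)\icx N(\Lambda^+).
\]
\item[\textbf{(b)}] If $\Lambda$ is a monotone Markov environment and $c\le c'$, then $N(\Lambda^{c'})\icx N(\Lambda^c)$.
\item[\textbf{(c)}] For increasing convex $\varphi$, $\E\varphi\big(N(\lb+\varepsilon(\Lambda-\lb))\big)$ is increasing and convex in the amplitude $\varepsilon\in[0,1]$.
\item[\textbf{(d)}] For every constant vector $a\ge0$ and every $c>0$,
\[
\E N(\Lambda^c)\le\E N(a)+\frac1c\sum_{j=1}^J\E\sup_{t\ge0}\int_{-t}^0\big(\Lambda_j(s)-a_j\big)ds.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f(x)=\varphi(|x|)$ as in Example~\ref{ex:costs}. By Lemma~\ref{lem:expand} and Theorem~\ref{thm:convex}, $\Phi$ is Lipschitz, convex and directionally convex. Lemma~\ref{lem:compare} and \eqref{eq:limit} give \textbf{(a)} and \textbf{(b)}.

The function $\varepsilon\mapsto\E\Phi(\lb+\varepsilon(\Lambda-\lb))$ is convex, and it is minimal at $0$ by Lemma~\ref{lem:compare}\textbf{(a)}. So it is increasing, and \textbf{(c)} follows by monotone limits. For \textbf{(d)} apply Proposition~\ref{prop:fluid} with $\lambda=\Lambda^c$ and $\lambda'=a$, use stationarity, and rescale time in the integral.
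\end{proof}

\begin{remark}
The lower bound in \textbf{(a)} is (R1), and \textbf{(b)} is (R2). The proof shows that \textbf{(a)}--\textbf{(c)} hold at every finite time and for the expectation of every admissible cost. Part \textbf{(d)} is useful when the environment overloads a node temporarily, so that $\E N(\Lambda^+)=\infty$.
\end{remark}

The bounds on the mean are attained in the limits of fast and slow environments.

\begin{corollary}\label{cor:limits}
Let $\Lambda$ be a monotone Markov environment with stable mean $\lb$. Then $\E N(\Lambda^c)$ is finite for all $c$. It decreases to $\E N(\lb)$ as $c\uparrow\infty$ and increases to $\E N(\Lambda^+)$ as $c\downarrow0$.
\end{corollary}
\begin{proof}
Use \textbf{(d)} with $a_j:=\lb_j+\delta$, where $\delta>0$ is so small that $a$ is stable. The supremum of an additive functional with negative drift of a finite irreducible Markov process has finite mean. This gives finiteness. Letting $c\to\infty$ and then $\delta\to0$ gives the first limit. For fixed $T$ we have $\E\Phi(\Lambda^c)\to\E\Phi(\Lambda(0))=\E\Phi(\Lambda^+)$ as $c\to0$. With \eqref{eq:limit} and \textbf{(a)} this gives the second limit.
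\end{proof}

If all nodes have finitely many servers, every bounded fluctuation of the demand strictly increases the mean population. The proof is in the Appendix.

\begin{proposition}\label{prop:strict}
Suppose that no $\mu_i$ is linear, that $\lb$ is stable, and that all entries of $\lb D^{-1}$ are positive. If $\Lambda$ is bounded and $\Lambda(0)\ne\lb$ with positive probability, then $\E N(\Lambda)>\E N(\lb)$.
\end{proposition}

\begin{example}[Production system with rework, see Example~\ref{ex:rework}]
Let both nodes be single servers, with rates $\mu_1$ and $\mu_2$. For stable constant demand $a$, \eqref{eq:PF} gives the mean population
\[
\ell(a):=\sum_{i=1}^2\frac{a}{(1-q)\mu_i-a}.
\]
If the seasons have probabilities $\theta_1,\theta_2$ and $a_2$ is stable, then
\[
\ell(\theta_1a_1+\theta_2a_2)<\E N(\Lambda^c)\le\theta_1\ell(a_1)+\theta_2\ell(a_2).
\]
Take $(1-q)\mu_i=1$, $a_1=0.4$, $a_2=0.6$ and $\theta_1=\theta_2$. As $c$ runs from $0$ to $\infty$, the mean population decreases from $13/6$ to $2$.
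\end{example}

\section{Environments which act on the servers}\label{sect:servers}

\subsection{Unreliable servers}
Theorem~\ref{thm:convex} allows arbitrary speeds. It can therefore be combined with the following result of \cite{righter:92}.

\begin{proposition}\label{prop:RS}
Consider a stable open network of first-come-first-served (FCFS) single server queues with Poisson arrivals and Markov routing. Suppose that the service times at each node are i.i.d.\ with a log-convex density (decreasing likelihood ratio). Then the stationary population is stochastically larger than with exponential service times of the same means.
\end{proposition}

\begin{corollary}\label{cor:unreliable}
Let each node $i$ be a single server of rate $\mu_i$ which fails at rate $\gamma_i$ and is repaired at rate $\beta_i$. Customers wait during repairs and are not rerouted. Assume that the on-off processes are stationary and independent of each other and of $\Lambda$. Let $N^-$ be the population of the Jackson network with arrival rates $\lb$ and service rates $\mu_i\beta_i/(\beta_i+\gamma_i)$, which we assume to be stable. Then the steady state population $N$ satisfies $N^-\icx N$.
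\end{corollary}
\begin{proof}
Condition on the speeds $\sigma_i(t)\in\{0,1\}$. By Theorem~\ref{thm:convex}, Lemma~\ref{lem:compare}\textbf{(a)} and \eqref{eq:limit}, it suffices to treat $\Lambda\equiv\lb$.

Measure each service from the first moment at which the customer heads the queue and the server is up. At node $i$ these durations are i.i.d.\ with Laplace transform
\[
\frac{\mu_i(\beta_i+z)}{(\mu_i+z)(\beta_i+z)+\gamma_iz}
\]
and mean $(\beta_i+\gamma_i)/(\mu_i\beta_i)$. For $\gamma_i>0$ the two poles lie on either side of $-\beta_i$. So the law is a mixture of exponentials, and its density is log-convex.

Our network differs from the FCFS network with these service times only in that a customer who finds an idle, broken server first waits for the repair. Attach service times and routing decisions to the nodes. Every departure epoch is then an increasing function of earlier epochs, so the extra waits can only postpone departures \citep{baccelli:94}. Now apply Proposition~\ref{prop:RS}.
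\end{proof}

For general stationary speeds, averaging the speeds does not give a lower bound. So Theorem~\ref{thm:main}\textbf{(a)} has no unrestricted analogue for service rates.

\begin{example}\label{ex:wave}
Take two nodes in series with $\mu_i(n)=n$ and arrival rate $1$. Let $U$ be uniform on $(0,1)$. Put $\sigma_i(t):=1/\delta$ if $t+U$ modulo $1$ lies in $[(i-1)\delta,i\delta)$, and $\sigma_i(t):=0$ otherwise. Both speeds have mean $1$, so the averaged network has mean population $2$.

A customer at node $i$ completes service in each window of that node with probability $1-e^{-1}$, and the window of node $2$ directly follows that of node $1$. As $\delta\to0$ the mean sojourn time tends to $\frac12+\frac2{e-1}<2$. By Little's law, so does the mean population.
\end{example}

\subsection{Interactive environments}
We add the two-way interaction of \cite{otten:20}. Let $\Lambda(t)=a(Y(t))$ for a finite irreducible Markov process $Y$, and let $q(s;s')$ be the transition rates of $(X,Y)$. Add a resource, such as an inventory, whose finite state space is the disjoint union of working states $K_W$ and blocking states $K_B$. The joint process moves
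\begin{align*}
&\text{from }(s,k)\text{ to }(s',\ell),\ s'\ne s,&&\text{at rate }q(s;s')\,r_{s,s'}(k,\ell)\,1_{\{k\in K_W\}},\\
&\text{from }(s,k)\text{ to }(s,\ell),\ \ell\ne k,&&\text{at rate }v_s(k,\ell).
\end{align*}
The stochastic matrices $r_{s,s'}$ and the generators $v_s$ are arbitrary. So the resource reacts to all queue lengths and may jump with the network. In $K_B$ it freezes both network and demand.

\begin{corollary}\label{cor:interactive}
Suppose that the joint process is irreducible and ergodic. Let $N_W$ be its stationary population, conditioned on the resource being in $K_W$. Then $N(\lb)\icx N_W\icx N(\Lambda^+)$.
\end{corollary}
\begin{proof}
We use the cut argument of \cite[Proposition 5.1]{otten:20}. Let $\pi$ be the stationary distribution and $\xi(s):=\sum_{k\in K_W}\pi(s,k)$. Summing the balance equations over $k$ gives
\[
\xi(s)\sum_{s'\ne s}q(s;s')=\sum_{s'\ne s}\xi(s')q(s';s).
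\]
The process $(X,Y)$ without the resource is irreducible and non-explosive. Hence $\xi$ is proportional to its stationary distribution. So $N_W$ is distributed as $N(\Lambda)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Multi-server queues with general service times}\label{sect:GI}
We now drop the exponential assumption, for one FCFS queue with $m$ servers. Service times are positive, i.i.d.\ and independent of the arrivals. Let $Q(u)$ be the number of customers who are waiting, and not in service, at time $u$.

Let $\eta$ be a finite multiset of arrival times $t_1\le\dots\le t_n$ in $[0,T]$. We write $\eta+t$ for $\eta$ with an additional point $t$. Let $w\in\R^m$ list the times at which the servers first become available. Customer $k$ starts service at $b_k:=\max(t_k,\min w^{(k)})$. Here $w^{(1)}:=w$, and $w^{(k+1)}$ arises from $w^{(k)}$ by replacing a minimal entry by $b_k+S_k$, where $S_k$ is the service time. The $b_k$ increase in $k$. The $b_k$ and the sorted vectors $w^{(k)}$ are increasing functions of $w$ and of the arrival times \citep{kiefer:55}.

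Two couplings describe the effect of one more arrival. If service times are attached to the customers, no customer starts earlier, so $Q(T)$ does not decrease. If they are attached to the positions in the order of service, the $k$-th start is not later, so $Q(T)$ grows by at most one.

\begin{lemma}\label{lem:removal}
Consider the queue with $m-1$ servers, available from the times $w_2,\dots,w_m$, and arrivals $\eta$. At fixed times $\tau_0<\dots<\tau_l$, with $\tau_l\ge T$, the first waiting customer is removed. Let $\mathcal E$ be the event that every removal finds a customer. Then, for increasing $\psi\ge0$, the quantity $\E[\psi(Q(\tau_l));\mathcal E]$ does not decrease when a point $t\le\min\eta$ of $[0,T]$ is added to $\eta$.
\end{lemma}
\begin{proof}
At equal times let arrivals precede removals, and removals precede service starts. If $t>\tau_0$, then $\mathcal E$ is empty for $\eta$. So let $t\le\tau_0$.

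Let $A(u)$ and $R(u)$ count the arrival times and the removal times up to and including $u$. Put $b_0:=-\infty$ and
\begin{equation}\label{eq:starts}
b_k:=\inf\big\{u\ge\max(b_{k-1},\min w^{(k)}):A(u)-R(u)\ge k\big\},
\end{equation}
where $w^{(k)}$ now refers to the $m-1$ servers and is updated as before. Infima and minima over empty sets are $\infty$. Let $B(u):=\#\{k\ge1:b_k\le u\}$. Until a removal fails, the $b_k$ are the service starts and $Q=A-R-B$. So $\mathcal E$ is the event that $(A-R-B)(\tau_j)\ge0$ for all $j$.

Mark the system with arrivals $\eta+t$ by primes. Give its first start an independent service time, and put $S'_{k+1}:=S_k$. We claim that $b'_{k+1}\ge b_k$ and that, after sorting, $w'^{(k+1)}\ge w^{(k)}$.

We have $b_1'\ge b_0$ and $w'^{(2)}\ge w^{(1)}$. Suppose that $b_k'\ge b_{k-1}$ and $w'^{(k+1)}\ge w^{(k)}$. Since $A'\le A+1$, the set in \eqref{eq:starts} which defines $b'_{k+1}$ is contained in the set which defines $b_k$. So $b'_{k+1}\ge b_k$, and then $w'^{(k+2)}\ge w^{(k+1)}$. This proves the claim.

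Consequently $B'\le B+1$. As $A'(\tau_j)=A(\tau_j)+1$, we obtain $(A'-R-B')(\tau_j)\ge(A-R-B)(\tau_j)$ for all $j$.
\end{proof}

\begin{lemma}\label{lem:marginal}
Let $\varphi$ be increasing and convex, and put $F_\varphi(w,\eta):=\E\varphi(Q(T))$. For $t\in[0,T]$ with $t\le\min\eta$, the difference $F_\varphi(w,\eta+t)-F_\varphi(w,\eta)$ is increasing in $w$.
\end{lemma}
\begin{proof}
By symmetry it suffices to vary $w_1$. For $u\ge T$ we have $Q(u)=\#\{k:b_k>u\}$. Hence, for $\delta>0$,
\[
C:=\int_T^{T+\delta}\varphi(Q(u))\,du=\delta\varphi(0)+\sum_{k=1}^n\Delta\varphi(n-k)\min\big((b_k-T)_+,\delta\big).
\]
For fixed service times, $C$ is continuous and piecewise linear in $w_1$, with bounded slope.

Call it a tie if $w_1$ plus a sum of service times equals one of $T$, $T+\delta$, $w_2,\dots,w_m$ or an arrival time, plus another such sum. For fixed service times only countably many $w_1$ produce a tie. By Fubini's theorem, ties have probability zero for almost every $w_1$.

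The \emph{run} of server $1$ consists of the customers it serves from time $w_1$ until it first idles. Without ties, $\partial b_k/\partial w_1$ is $1$ if customer $k$ belongs to the run, and $0$ otherwise. Whether a customer belongs to the run is determined by the service times of its predecessors. We may therefore draw the service times of the run from one i.i.d.\ sequence $(\widehat S_j)$, and all others from an independent one.

Put $\tau_l:=w_1+\widehat S_1+\dots+\widehat S_l$, and let $\mathcal E_l$ be the event that the run has more than $l$ customers. If customer $k$ starts at $\tau_l>T$, then $n-k=Q(\tau_l)$. So for almost every $w_1$,
\[
\E\frac{\partial C}{\partial w_1}=\sum_{l\ge0}\E\big[1_{\{T<\tau_l<T+\delta\}}\Delta\varphi(Q(\tau_l));\mathcal E_l\big].
\]
Given $(\widehat S_j)$, server $1$ acts on the other servers exactly like the removals in Lemma~\ref{lem:removal}, as long as its run lasts. That lemma, with $\psi=\Delta\varphi$, shows that each term is at least as large for $\eta+t$ as for $\eta$.

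Integrating over $w_1$, we see that the difference between the two values of $\E C$ is increasing in $w_1$. Divide by $\delta$ and let $\delta\downarrow0$, using the right-continuity of $Q$.
\end{proof}

Now start the queue empty and feed it with a Poisson stream whose intensity is a scalar environment $\Lambda$. By the first coupling, $Q(T)$ increases stochastically in $T$ to a limit $Q(\Lambda)$, as in \eqref{eq:limit}. For constant $a$, $Q(a)$ is the steady state number of waiting customers in the $M/GI/m$-queue.

\begin{theorem}\label{thm:GI}
For every $m$ and every service time distribution the following holds.
\begin{enumerate}
\item[\textbf{(a)}] $Q(\Lambda)\icx Q(\Lambda^+)$ for every environment.
\item[\textbf{(b)}] If $\Lambda$ is a monotone Markov environment and $c\le c'$, then
\[
Q(\lb)\icx Q(\Lambda^{c'})\icx Q(\Lambda^c).
\]
\item[\textbf{(c)}] For increasing convex $\varphi$, $\E\varphi(Q(a))$ is convex in the arrival rate $a$.
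\end{enumerate}
\end{theorem}
\begin{proof}
Let $\varphi$ be increasing, convex and Lipschitz, and put $F(\eta):=F_\varphi(0,\eta)$. We first show
\begin{equation}\label{eq:supermod}
F(\eta+s+t)-F(\eta+s)\ge F(\eta+t)-F(\eta),\qquad s,t\in[0,T].
\end{equation}
The inequality is symmetric in $s$ and $t$, so let $s\le t$. Split $\eta$ into the points $\eta_1$ in $[0,t]$ and the points $\eta_2$ in $(t,T]$. Let $w$ be the sorted availability vector after $\eta_1$ has been assigned, and let $k$ be the number of customers of $\eta_1$ who start after $T$. The right-hand side of \eqref{eq:supermod} equals $\E\,\Gamma(k,w)$, where
\[
\Gamma(k,w):=F_{\varphi(k+\cdot)}(w,\eta_2+t)-F_{\varphi(k+\cdot)}(w,\eta_2).
\]
The left-hand side equals $\E\,\Gamma(k',w')$, where $(k',w')$ is defined from $\eta_1+s$. Under the first coupling, $k'\ge k$ and $w'\ge w$.

By Lemma~\ref{lem:marginal}, $\Gamma$ increases in $w$. Moreover, $\Gamma(k+1,w)-\Gamma(k,w)$ is the effect of the arrival $t$ on the expectation of the increasing function $\Delta\varphi(k+Q(T))$. So $\Gamma$ increases in $k$, and \eqref{eq:supermod} follows.

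Let $\Phi(\lambda):=\E F(\eta)$ for a Poisson process $\eta$ of intensity $\lambda\in\mathcal A_T$. By the two couplings, one more point changes $F$ by at most the Lipschitz constant of $\varphi$. So $\Phi$ is Lipschitz. Adding points one at a time in \eqref{eq:supermod} gives
\[
F(\eta+\eta'+\eta'')-F(\eta+\eta')-F(\eta+\eta'')+F(\eta)\ge0.
\]
Taking independent Poisson processes $\eta,\eta',\eta''$ shows that $\Phi$ is directionally convex. In particular it is convex on constant intensities. Apply Lemma~\ref{lem:compare}\textbf{(b)} and \textbf{(c)}, and let $T\to\infty$.
\end{proof}

\begin{remark}
For the mean and exponential service times, \textbf{(c)} is classical and follows from the explicit stationary distribution \citep{grassmann:83}. In this section we have proved directional convexity only. In contrast to Theorem~\ref{thm:main}\textbf{(a)}, we claim the lower bound only for monotone Markov environments.
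\end{remark}

\section{Conclusion}
In an open exponential network with concave service rates, inserting average demand into Jackson's formula never overestimates the mean population, and freezing the demand never underestimates it. This holds for any routing and any stationary environment. The lower bound comes from convexity in the arrival rates. The same property makes the choice of a time-dependent release plan with least expected congestion, under linear constraints, a convex optimization problem.

Random service speeds are settled only in part. Independent exponential breakdowns are covered by Corollary~\ref{cor:unreliable}, while Example~\ref{ex:wave} shows that periodic speeds can beat the averaged network. We do not know whether the averaged network gives a lower bound for the mean population whenever arrival rates are constant and the speeds are driven by a reversible Markov process.

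\section*{Appendix}
\begin{proof}[Proof of Proposition~\ref{prop:strict}]
We may assume $\E N(\Lambda)<\infty$. Let $f(x)=|x|$, $h:=\Lambda-\lb$ and $T\ge3$. Let $X^\varepsilon$ be the network with arrival rates $\lb+\varepsilon h$. By \eqref{eq:expand}, the derivative of $\Phi(\lb+\varepsilon h)$ at $\varepsilon=0$ is linear in $h$ with a bounded deterministic kernel, so it has mean zero. Taylor's formula and \eqref{eq:SOS} give
\begin{equation*}
\E\Phi(\Lambda)-\Phi(\lb)\ge\frac12\int_0^{1/2}\E\int_{T-2}^{T-1}\sum_i\kappa_{t,i}(X^\varepsilon(t))\,g_{t,i}(X^\varepsilon(t)+e_i)\,\zeta_i(t)^2\,dt\,d\varepsilon,
\tag{A.1}
\end{equation*}
where $g$ and $\zeta$ belong to $X^\varepsilon$. For $\varepsilon\le1/2$ the arrival rates are bounded and at least $\lb/2$. The bounds below are uniform in $T$, in $\varepsilon\le1/2$ and in the path of $\Lambda$.

\textbf{(i)} Since no $\mu_i$ is linear, there is a state $x^*$ with $\kappa_{t,i}(x^*)>0$ for all $i$.

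\textbf{(ii)} For $t\in[T-2,T-1]$, $g_{t,i}(x^*+e_i)$ is bounded away from zero. Indeed, with probability bounded away from zero, the network started in $x^*+e_i$ at time $t$ is empty throughout $[T-\frac12,T]$. On this event $\widetilde M(t,T)$ is at least a positive constant times $\exp(-DV/2)$, where $V:=\diag(\mu_i(1))$. An exit can be reached from every node, so this matrix maps $D\nabla f=(p_{i0})_i$ to a strictly positive vector. Now use \eqref{eq:grep}.

\textbf{(iii)} Since $h$ is not zero, there is a smooth $\chi$ with support in $(0,1)$ such that $Z_T:=\int_0^1\chi(s)h(T-2+s)\,ds$ satisfies $v:=\E\|Z_T\|^2>0$. By stationarity $v$ does not depend on $T$. Integration by parts in \eqref{eq:zeta} gives
\[
\|Z_T\|^2\le C\int_{T-2}^{T-1}\|\zeta(t)\|^2dt.
\]

\textbf{(iv)} By Theorem~\ref{thm:main}\textbf{(c)} and \eqref{eq:limit}, $\E|X^\varepsilon(T-3)|\le\E N(\Lambda)$. As $Z_T$ is bounded, there is an $n_0$ with
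\[
\E\big[\|Z_T\|^2;\,|X^\varepsilon(T-3)|\le n_0\big]\ge v/2.
\]
Every node receives traffic. So, given $\Lambda$ and any state with at most $n_0$ customers at time $T-3$, the network stays in $x^*$ throughout $[T-2,T-1]$ with probability bounded away from zero.

By \textbf{(i)}--\textbf{(iv)}, the right-hand side of (A.1) is at least a positive constant which does not depend on $T$. Let $T\to\infty$.
\end{proof}

\end{document}
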